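# The maximum number of common neighbours in $G(n,p)$: sharp thresholds and a permutohedral correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_k$ be the maximum number of common neighbours of $k$ vertices in $G(n,p)$. For fixed $k\ge2$ we prove that $\Delta_k$ has a Gumbel limit if and only if $np^k\gg\ln n$ and $1-p\gg1/\ln n$. The classical centring is correct exactly when, in addition, $1-p\gg1/\sqrt{\ln n}$. Otherwise it must be shifted by the logarithm of the Gaussian measure of a permutohedron. We also find the non-Gumbel limits when $1-p=O(1/\ln n)$. For growing $k=n^{o(1)}$ we show that independent-like behaviour has a sharp threshold at $k^2(1-p)^2\ln n=16\ln k$.

## 1. Introduction

Write $q=1-p$ and $L=\ln n$. For a vertex set $S$ in $G=G(n,p)$, let $X_S$ be its number of common neighbours. Let $\Delta_k^{(m)}$ be the $m$-th largest value of $X_U$ over all $k$-sets $U$, and let $\Delta_k=\Delta_k^{(1)}$. The integer $m$ is always fixed. Put
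$$\lambda(b)=\binom nk\,\mathbb P\big(\mathrm{Bin}(n-k,p^k)\ge b\big),\qquad a_k=\min\{b\in\mathbb Z:\lambda(b)\le1\},\qquad \sigma_k=\sqrt{\frac{np^k(1-p^k)}{2kL}} .$$
Let $\zeta_1>\zeta_2>\cdots$ be the points of a Poisson process with intensity $e^{-x}dx$. Then $\zeta_1$ is standard Gumbel. The standard normal density and distribution function are $\varphi$ and $\Phi$.

### Previous results

The case $k=1$ is due to Ivchenko [5] and Bollobás [2]. Rodionov and Zhukovskii [7] proved that
$$(\Delta_k^{(m)}-a_k)/\sigma_k\xrightarrow{d}\zeta_m \tag{1}$$
when $k$ is fixed, $np^k\gg L^3$ and $q\gg\sqrt{\ln L/L}$. In that range their explicit centring equals $a_k+o(\sigma_k)$. They asked what happens for growing $k$ and for smaller $q$.

Isaev, Rodionov, Zhang and Zhukovskii [4] extended the Gumbel law to unbounded $k$. Their hypotheses, which I quote from memory and do not use, are $k=o(L/\ln L)$, $np^k\gg k^3L^3$, and the same bound on $q$. Vakhrushev and Zhukovskii [9] used (1) to treat other extension counts.

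Heiny, Jiang, Pham and Qi [3] studied the Gaussian analogue of the case $k=2$. This is the field $(G_{ij})_{i<j\le n}$ of standard normals with correlation $\varrho$ between pairs that share one index, and correlation $0$ between disjoint pairs. They proved the classical Gumbel law for $1-2\varrho\gg\ln L/\sqrt L$, and found different limits when $(1-2\varrho)L$ converges. They conjectured that their Gumbel theorem persists in the gap [3, §3.2].

### New results

**Theorem 1 (growing $k$).** Let $2\le k\le n^{o(1)}$.

(a) Suppose that $np^k\ge n^{-o(1)}$ and
$$k^2q^2L\to\infty,\qquad \liminf \frac{k^2q^2L}{\ln k}>16. \tag{2}$$
Then $\sup_b\big|\mathbb P(\Delta_k^{(m)}<b)-\mathbb P(\mathrm{Po}(\lambda(b))<m)\big|\to0$.

(b) Under the same assumptions, (1) holds if $np^k\gg kL$. If $np^k=O(kL)$, then $\Delta_k^{(m)}-a_k$ is tight, so no normalisation gives a continuous limit.

(c) If $k\to\infty$, $nq\ge n^{\Omega(1)}$ and $\limsup k^2q^2L/\ln k<16$, then $(\Delta_k-a_k)/\sigma_k\to-\infty$ in probability. So the constant 16 is sharp.

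For constant $p$, this gives (1) for all $k\le\log_{1/p}(n/L^2)-\omega(1)$.

Next, let
$$\Pi_k=\Big\{x\in\mathbb R^k:\ \sum_i x_i=0,\ \ \sum_{i\in S}x_i\le \tfrac12|S|(k-|S|)\ \text{ for all }S\subseteq[k]\Big\}$$
be the centred permutohedron. Let $\theta_k(s)$ be the standard Gaussian measure of $s\Pi_k$ in the hyperplane $\sum x_i=0$.

**Theorem 2 (the whole Gumbel range).** Fix $k\ge2$. If $np^k\gg L$ and $qL\to\infty$, then
$$\frac{\Delta_k^{(m)}-a_k}{\sigma_k}-\ln\theta_k\big(q\sqrt{L/2}\big)\xrightarrow{d}\zeta_m .$$

For example, $\theta_2(s)=2\Phi(s/\sqrt2)-1$. The Euclidean volume of $\Pi_k$ is $k^{k-3/2}$ (see [6]). Hence, for $q\ll L^{-1/2}$,
$$\theta_k\big(q\sqrt{L/2}\big)\sim k^{k-3/2}\Big(\frac{q^2L}{4\pi}\Big)^{(k-1)/2}.$$

**Theorem 3 (beyond the Gumbel range).** Fix $k\ge2$. Suppose that $nq\gg L$ and $qL\to c\in[0,\infty)$. Then
$$\frac{\Delta_k^{(m)}-np^k-kp^{k-1}(a_1-np)}{\sigma_1}$$
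converges in distribution to the $m$-th largest of the numbers
$$\sum_{i\in I}\zeta_i+\sqrt{2c}\sum_{\{i,j\}\subseteq I}g_{ij},\qquad I\subset\mathbb N,\ |I|=k, \tag{3}$$
where the $g_{ij}$ are independent standard normals, independent of $(\zeta_i)$. For $m=1$ the limit is not of Gumbel type.

**Corollary 4.** Fix $k\ge2$ and let $p=p(n)\in(0,1)$ be arbitrary. Some affine normalisation of $\Delta_k$ has a Gumbel limit if and only if $np^k\gg L$ and $qL\to\infty$. Statement (1) holds if and only if $np^k\gg L$ and $q\sqrt L\to\infty$.

**Corollary 5.** For the field of [3], define $u_n$ by $\binom n2(1-\Phi(u_n))=1$. If $(1-2\varrho)L\to\infty$, then
$$2\sqrt L\,\big(\max G_{ij}-u_n\big)-\ln\big(2\Phi((1-2\varrho)\sqrt L)-1\big)\xrightarrow{d}\zeta_1 .$$

So the Gumbel type persists throughout the gap in [3], but the classical centring is correct only when $(1-2\varrho)\sqrt L\to\infty$.

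The idea of truncating the counts $X_S$ for $S\subset U$ comes from [7]. The improvement comes from choosing the truncation levels sharply and working conditionally on $X_U$ being large. For $k=2$, limits of the form (3) appear in the Gaussian setting in [3]. I do not determine the limit law for growing $k$ when (2) fails.

**Conventions.** Put
$$N=n-k,\qquad \mu=Np^k,\qquad v=\mu(1-p^k),\qquad H=\ln\binom nk\sim kL .$$
Let $W=W(b)$ count the $k$-sets with $X_U\ge b$. Then $\mathbb EW=\lambda(b)$ and $\{\Delta_k^{(m)}<b\}=\{W<m\}$. "Whp" means with probability $1-o(1)$. We pass to subsequences freely.

## 2. Tools

**Lemma 6.** Let $B$ be binomial with variance $s^2$, and let $t(z)=\mathbb P(B\ge\mathbb EB+zs)$. If $z\to\infty$ and $z=o(s)$, then:

(i) $\ln t(z)\sim-z^2/2$, and $t(z)\sim\varphi(z)/z$ if $z^3=o(s)$;

(ii) $\mathbb P(B=\lceil\mathbb EB+zs\rceil)\sim(z/s)\,t(z)$, and $t(z+y/z)\sim e^{-y}t(z)$ for bounded $y$.

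*Proof.* This is classical. The ratio $\mathbb P(B=x+1)/\mathbb P(B=x)$ decreases in $x$. It equals $\exp(-(1+o(1))z/s)$ when $x-\mathbb EB\sim zs$. Multiplying ratios and summing gives (ii). By Stirling's formula, the point probability in (ii) is $s^{-1}\varphi(z)\exp(O(z^3/s)+o(1))$, which gives (i). ∎

Consequently, if $1\le k\le n^{o(1)}$ and $v\gg kL$, then $a_k-\mu\sim\sqrt{2kLv}$, $\sigma_k\to\infty$, and
$$\lambda(a_k+y\sigma_k)\to e^{-y}\quad\text{for fixed }y. \tag{4}$$

We use Bernstein's inequality in the following form. If $B$ is binomial, $\operatorname{Var}B\le s^2$, $s\ge n^{\Omega(1)}$ and $0\le z\le n^{o(1)}$, then for large $n$
$$\mathbb P(B\ge\mathbb EB+zs)\le2e^{-z^2/2}. \tag{5}$$

The next lemma uses the size-bias identity behind the Chen–Stein method.

**Lemma 7.** Let $k^2=o(n)$. For each $k$-set $U$, let $E_U\subseteq\{X_U\ge b\}$ be an event determined by the edges meeting $U$. Suppose the family $(E_U)$ is invariant under relabelling of vertices. Put $W'=\sum_U\mathbf 1_{E_U}$ and assume:

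- **(P1)** $\mathbb EW'\to\nu\in(0,\infty)$.
- **(P2)** $W=W'$ whp.
- **(P3)** Conditionally on $E_U$, whp no $k$-set $U'\ne U$ meeting $U$ has $X_{U'}\ge b$.
- **(P4)** Whp no $k$-set has $X_U\in[b-k,b+k)$.

Then $W\xrightarrow{d}\mathrm{Po}(\nu)$.

*Proof.* Fix $U$. Let $W_0$ be the count $W$ computed in the graph $G-U$. Let $F$ be the event that no $k$-set of $G-U$ has its number of common neighbours in $G-U$ in $[b-k,b)$.

The pair $(W_0,F)$ is independent of $E_U$, and $F$ holds whp by (P4). On $F$, the variable $W_0$ counts exactly the sets $U'$ disjoint from $U$ with $X_{U'}\ge b$. By (P3), conditionally on $E_U$ we therefore have $W=W_0+1$ whp.

Unconditionally, $W=W_0$ whp. This follows from (P2), because the sets meeting $U$ contribute at most $(k^2/n)\mathbb EW'=o(1)$ to $\mathbb EW'$.

Since $W'\le W$, for each fixed $i\ge1$ we get
$$i\,\mathbb P(W=i)=\mathbb E[W'\mathbf 1_{W=i}]+o(1)=\mathbb EW'\cdot\mathbb P(W=i\mid E_U)+o(1)=\nu\,\mathbb P(W=i-1)+o(1).$$
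By (P1) and (P2), $W$ is tight. The recursion identifies every subsequential limit as $\mathrm{Po}(\nu)$. ∎

## 3. Proof of Theorem 1

For (a) and (b) we may assume that either $\mu\ge n^{\Omega(1)}$ or $|\ln\mu|=o(L)$. Note that (2) implies $q\ge n^{-o(1)}$.

### 3.1 The case $\mu\ge n^{\Omega(1)}$

Suppose $\lambda(b)\to\nu\in(0,\infty)$. We show that $W\xrightarrow{d}\mathrm{Po}(\nu)$. Write $b=\mu+z\sqrt v$. Since $v\ge n^{\Omega(1)}$, Lemma 6(i) gives
$$z^2/2=H+O(\ln(kL))\sim kL. \tag{6}$$
As $k=o(\sqrt v/z)$, Lemma 6(ii) and Markov's inequality give (P4).

**Elementary inequalities.** Put $\kappa=kq/2$. For $1\le\ell<k$ put
$$j=k-\ell,\quad x=\frac\ell k,\quad w=\frac{\ell j}k,\quad \rho=\frac{p^j(1-p^\ell)}{1-p^k},\quad \chi=\sqrt{\rho(1-\rho)} .$$
Then $1-\rho=(1-p^j)/(1-p^k)$. All estimates below are uniform in $\ell$.

Since $w\ge\min(\ell,j)/2$, we have $\sum_\ell e^{-wK}\to0$ whenever $K\to\infty$. Using $\ln(1/x)\le(1-x)(1+\ln(1/x))$, and the same inequality for $1-x$, we get
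$$\ln\binom k\ell\le\ell\ln\frac k\ell+j\ln\frac kj\le w\Big(2+\ln\frac kw\Big)\le w(\ln k+3). \tag{7}$$

Let $a=\ln(1/p)\ge q$. Then
$$R:=\frac{x(1-\rho)}{\rho(1-x)}=\frac{e^{aj}-1}{aj}\cdot\frac{a\ell}{1-e^{-a\ell}}\ge\Big(1+\frac{aj}2\Big)\Big(1+\frac{a\ell}2\Big)\ge1+\kappa .$$
In particular $\rho\le x$. We have the identities
$$x-\rho=(R^{1/2}-R^{-1/2})\,\chi\sqrt{x(1-x)}=x(1-\rho)(1-1/R).$$
They give
$$x-\rho\ge\frac{\kappa}{\sqrt{1+\kappa}}\,\chi\sqrt{x(1-x)},\qquad k(x-\rho)\ge\frac{\kappa w}{1+\kappa}. \tag{8}$$

For a small constant $\eta>0$ set
$$A=\frac{(1-\eta)^2\kappa^2L}{4(1+\kappa)},\qquad u=\sqrt{2wA}.$$
We can choose $\eta$ so that $A-\ln k\to\infty$. Indeed, when $\kappa\le\eta$ this follows from (2), and otherwise $A=\Omega(L)$. Also $1\ll u\le n^{o(1)}$.

**The truncation.** For $S\subset U$ with $|S|=\ell$, let $Y_S$ count the common neighbours of $S$ outside $U$. Put
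$$Z=(X_U-\mu)/\sqrt v,\qquad M_S=(p^jY_S-\mu)/\sqrt v .$$
Let $E_U$ be the event that $z\le Z\le z+k^{-1/2}$ and that $M_S\le\rho Z+u\chi$ for all nonempty $S\subsetneq U$.

Given $X_U=h$, the variable $Y_S-h$ has law $\mathrm{Bin}\big(N-h,\frac{p^\ell-p^k}{1-p^k}\big)$. Hence
$$\mathbb E[M_S\mid X_U]=\rho Z,\qquad \operatorname{Var}(M_S\mid X_U)=\frac{N-X_U}{N-\mu}\,\chi^2 . \tag{9}$$
Apply (5) with $s^2=v\chi^2p^{-2j}\ge\mu q^2\ge n^{\Omega(1)}$. Given $X_U\ge b$, some constraint on an $M_S$ fails with probability at most
$$2\sum_\ell\binom k\ell e^{-wA}=o(1),$$
by (7). Since $z/\sqrt k\to\infty$, Lemma 6(ii) gives $\mathbb P(Z>z+k^{-1/2}\mid Z\ge z)\to0$. Thus $\mathbb P(E_U\mid X_U\ge b)\to1$, which proves (P1) and (P2).

**Overlapping sets.** We have $\rho/(1-\rho)\le\ell/j\le k$, so $\rho k^{-1/2}\le\chi$. On $E_U$, therefore, $M_S\le\rho z+(u+1)\chi$. By (6), (8) and the choice of $A$, for large $n$,
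$$z(u+1)\chi\le(1-\eta/2)\,(x-\rho)\,z^2/2 . \tag{10}$$

Expose the edges meeting $U$, and suppose that $E_U$ holds. If $U'\cap U=S$, then $X_{U'}$ is stochastically at most $j+\mathrm{Bin}(Y_S,p^j)$. This binomial has mean $\mu+M_S\sqrt v$ and variance at most $(1+n^{-\Omega(1)})(1-\rho)v$. Put
$$\gamma=\frac{z(1-\rho)-(u+1)\chi}{\sqrt{1-\rho}},$$
which is positive by (10). By (5), the conditional probability that $X_{U'}\ge b$ is at most $3e^{-\gamma^2/2}$. By (10), (6) and (8),
$$\frac{\gamma^2}2\ge\frac{(1-\rho)z^2}2-z(u+1)\chi\ge\frac jkH-O(\ln(kL))+\frac\eta3\cdot\frac{wL\kappa}{1+\kappa}.$$

Now $H=k\ln(en/k)+O(\ln k)$. By (7), the number of $U'$ with $|U\cap U'|=\ell$ is at most
$$\binom k\ell(en/j)^j\le\exp\Big(\frac jkH+O(w\ln k)\Big).$$
Finally, (2) and $\ln k=o(L)$ give $L\kappa/(1+\kappa)=\Omega(\sqrt{L\ln k})\gg\ln(kL)$. Summing over $\ell$ proves (P3), and Lemma 7 applies.

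### 3.2 The case $|\ln\mu|=o(L)$

Let $b$ be an integer with $|\ln\lambda(b)|=o(L)$. We show that $d_{TV}(W,\mathrm{Po}(\lambda(b)))\to0$.

We use the following bound [1, Chapter 2]. If $W$ is a sum of indicators with means $\pi_i$, each an increasing function of the same independent variables, then
$$d_{TV}(W,\mathrm{Po}(\mathbb EW))\le\operatorname{Var}W-\mathbb EW+2\sum\pi_i^2 .$$
Here $\sum\pi_i^2=\lambda(b)^2e^{-H}\to0$. So it suffices to prove
$$\sum_{U\ne U'}\mathbb P(X_U\ge b,\ X_{U'}\ge b)\le\lambda(b)^2+o(1). \tag{11}$$

Since $\mathbb P(X_U\ge b)\to0$, we have $b>\mu$. Since $\mathbb P(X_U\ge b)\le(e\mu/b)^b$, we have $b\le n^{o(1)}$. Put
$$t=\ln(b/\mu)=o(L),\qquad I=tb-b+\mu .$$
Then $\mathbb P(X_U=b)\sim e^{-\mu}\mu^b/b!\ge e^{-I}/(e\sqrt b)$. Together with elementary upper bounds, this gives
$$H-o(L)\le I\le\min\{tb,\ \mu t^2e^t/2\}. \tag{12}$$

Let $|U'\setminus U|=j$, and put $y=j\ln(1/p)\sim jL/k$. Let $Y$ count the vertices of $U'\setminus U$ adjacent to all of $U\setminus U'$, and define $Y'$ symmetrically. Both have law $\mathrm{Bin}(j,p^j)$. Vertices inside $U\cup U'$ contribute at most $Y+Y'$ to $X_U+X_{U'}$.

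Each vertex outside $U\cup U'$ contributes independently, with moment generating function $1+2p^k(e^s-1)+p^{k+j}(e^s-1)^2$. So for $s\ge0$,
$$\mathbb P(X_U\ge b,\ X_{U'}\ge b)\le e^{-J(s,y)}\,\mathbb Ee^{s(Y+Y')},$$
where
$$J(s,y)=2sb-2\mu(e^s-1)-\mu e^{-y}(e^s-1)^2 .$$
We claim that, for an absolute constant $c_0\in(0,1)$,
$$\max_{0\le s\le t}J(s,y)\ge I+c_0I\min\{1,\ y/(1+t)\}. \tag{13}$$

If $t\le4$, then $J(t/2,y)-I=(1-e^{-y})\mu(e^{t/2}-1)^2$, and (13) follows from (12).

If $t>4$, take $y'=\min(y,t)$ and $s=(t+y')/2$. Expanding, and then using convexity of $\sinh$, gives
$$J(s,y)\ge J(s,y')\ge I+y'b-4\mu e^{t/2}\sinh(y'/2)\ge I+y'b(1-2/t).$$
Now (13) follows from $b\ge I/t$.

Put $\delta=c_0/6$, and split the sum (11) into three ranges.

*Range $1\le j\le\delta k$.* The right side of (13) is at least $I+3jL$. There are at most $e^H(kn)^j$ pairs, and $e^{s(Y+Y')}\le e^{2tj}$. The total contribution is at most $\sum_{j\ge1}n^{-(2-o(1))j}=o(1)$.

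*Range $\delta k<j<k$.* Take $s=t$. Since $p^j\le n^{-\delta+o(1)}$, we have $J(t,y)=2I-o(1)$. By Cauchy–Schwarz,
$$\mathbb Ee^{t(Y+Y')}\le(1+p^je^{2t})^j=1+o(1).$$
There are at most $e^{2H}k^2/n$ intersecting pairs, so the contribution is at most $n^{-1+o(1)}$.

*Range $j=k$.* The numbers of common neighbours of $U$ and of $U'$ outside $U\cup U'$ are independent. So the event $Y+Y'=0$ contributes at most $\lambda(b)^2$. Its complement contributes at most
$$e^{2H-2I+o(1)}\,\mathbb E\big[e^{t(Y+Y')};\,Y+Y'\ge1\big]\le n^{o(1)}\big(\mathbb Ee^{(t+1)(Y+Y')}-1\big)\le n^{-1+o(1)},$$
again by Cauchy–Schwarz. This proves (11).

### 3.3 Parts (a) and (b)

For (a), consider any integer sequence $b$ with $\lambda(b)\to\nu\in[0,\infty]$. The case $\nu=0$ is Markov's inequality, and the case $0<\nu<\infty$ was just proved. If $\nu=\infty$, we need $W\to\infty$ in probability.

In the setting of §3.1, this follows from (4) and monotonicity in $b$. In the setting of §3.2, any integer $b'\ge0$ with $\lambda(b')\ge1$ satisfies $b'\le n^{o(1)}$, and hence
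$$\frac{\lambda(b')}{\lambda(b'+1)}\le1+\frac{b'+1}{(N-b')p^k}\le n^{o(1)}. \tag{14}$$
So there is $b'\ge b$ with $1\ll\lambda(b')\le n^{o(1)}$, and §3.2 applies to it. This proves (a).

If $np^k\gg kL$, then $v\gg kL$, and (1) follows from (a) and (4).

If $np^k=O(kL)$, then by (14) we may take $b=a_k$ in (12). This gives $a_k\to\infty$ and $a_k\ge(1+\Omega(1))\mu$. The ratio of consecutive binomial probabilities then gives $\lambda(b+1)\le(1-c_1)\lambda(b)$ for all $b\ge a_k-O(1)$, with a constant $c_1>0$. By (a), $\Delta_k^{(m)}-a_k$ is tight. A tight integer-valued sequence has atoms of mass bounded below, which rules out a continuous limit. This proves (b).

### 3.4 Part (c)

Here $kq\to0$ and $v\ge n^{\Omega(1)}$. Fix $y$ and let $b=\lceil a_k+y\sigma_k\rceil$. Then $\lambda(b)=O(1)$, and (6) holds.

By Lemma 6(i), whp all degrees are at most $d=Np+\sqrt{2NpqL}$. We show that, given $X_U\ge b$, whp some $i\in U$ has $Y_{\{i\}}>d$. The first moment method then gives $W=0$ whp, which proves (c). By monotonicity we may condition on $X_U=b$.

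For $\ell=1$ we have
$$\rho=\Big(\sum_{i=0}^{k-1}p^{-i}\Big)^{-1}=\frac1k\Big(1-(1+o(1))\frac{kq}2\Big).$$
By (9), $Y_{\{i\}}$ is a shifted binomial with mean $Np+z\sqrt\rho\sqrt{Npq}$ and variance $(1+o(1))Npq$. By (6) and the hypothesis of (c),
$$\sqrt{2L}-z\sqrt\rho=(1+o(1))\,kq\sqrt{L/8}+O\big(\ln(kL)/\sqrt L\big)\le(1-\delta)\sqrt{2\ln k}$$
for some constant $\delta>0$. By Lemma 6(i), the expected number of $i\in U$ with $Y_{\{i\}}>d$ tends to infinity.

Given the common neighbourhood of $U$, the other $N-b$ outside vertices attach to $U$ independently. For each of them, the edges to $i$ and $i'$ are negatively correlated: each is absent with probability $q/(1-p^k)$, and both are absent with probability $q^2/(1-p^k)$. Hence the conditional law of $Y_{\{i'\}}$ is stochastically decreasing in $Y_{\{i\}}$. So the events $\{Y_{\{i\}}>d\}$ are pairwise negatively correlated, and Chebyshev's inequality finishes the proof. ∎

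## 4. A Gaussian model for $p$ near 1

From now on $k\ge2$ is fixed. In this section $L^{-3}\le q=O(L^{-1/2})$. Put $r=q/p$ and $\Lambda=qL$. Define $\alpha\sim\sqrt{2L}$ by $n\varphi(\alpha)=\alpha$. For $|S|=\ell$ define the score
$$T_S=\alpha\Big(\frac{X_S-np^\ell}{p^\ell\sqrt{nr}}-\ell\alpha\Big).$$
Let $(g_A)$ be independent standard normals indexed by nonempty vertex sets. We omit braces around singletons. Define
$$T_i^*=\alpha(g_i-\alpha),\qquad Q_S=\alpha\sum_{A\subseteq S,\ |A|\ge2}r^{(|A|-1)/2}g_A,\qquad T_S^*=\sum_{i\in S}T_i^*+Q_S .$$
Then
$$V_\ell:=\operatorname{Var}Q_S=(1+o(1))\,\ell(\ell-1)\Lambda,\qquad V_1=0 .$$

**Lemma 8.** Let $R$ be a vertex set of fixed size $h$. Let $T=(T_S)$ and $T^*=(T_S^*)$, indexed by the nonempty $S\subseteq R$. Uniformly over Borel sets $B$,
$$\mathbb P(T\in B)\le(1+o(1))\,\mathbb P(T^*\in B^+)+n^{-\omega(1)},$$
where $B^+$ is the $n^{-1/3}$-neighbourhood of $B$. The same holds with $T$ and $T^*$ interchanged.

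*Proof.* Classify the vertices outside $R$ by their neighbourhood in $R$. The vector $C$ of class sizes is multinomial, with $2^h$ cells, each of probability at least $n^{-o(1)}$. Let $C^*$ be Gaussian with the same mean and covariance.

Consider the lattice points within distance $n^{0.55}$ of the mean. By Stirling's formula, the probability that $C$ equals such a point is asymptotic, uniformly, to the probability that the $2^h-1$ free coordinates of $C^*$ round to it. (The cubic error in the exponent is $n^{1.65-2+o(1)}$.) Both vectors leave this window with probability $n^{-\omega(1)}$.

Each $X_S$ is, up to $O(1)$, a sum of coordinates of $C$. These sums have means $(n-h)p^{|S|}$ and covariances
$$(n-h)p^{|S|+|S'|}\big(p^{-|S\cap S'|}-1\big)=(n-h)p^{|S|+|S'|}\sum_{\emptyset\ne A\subseteq S\cap S'}r^{|A|}.$$
So the corresponding sums for $C^*$, normalised with $n-h$ in place of $n$, have exactly the law of $T^*$. Rounding, the $O(1)$ terms and the change of normalisation move each score by at most $n^{-1/2+o(1)}$. ∎

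Our estimates for $T^*$ will be unaffected by moving thresholds by $o(1)$. By Lemma 8 they therefore also hold for $T$.

The density of $T_i^*$ is
$$n^{-1}e^{-x-x^2/(2\alpha^2)}\le n^{-1}e^{-x}. \tag{15}$$
Let $K\ge0$, and let $Q\sim\mathcal N(0,V)$ be independent of $T_1^*,\dots,T_h^*$. Integrating (15) over a simplex gives
$$n^h\,\mathbb P\Big(\sum_{i\le h}T_i^*+Q\ge\tau,\ \max_{i\le h}T_i^*\le K\ \Big|\ Q\Big)\le e^{Q-\tau}(hK+Q-\tau)_+^h . \tag{16}$$
Since $\mathbb E[e^Qf(Q)]=e^{V/2}\,\mathbb Ef(Q+V)$, the expectation of the right side is at most
$$C_h\,(1+K+V+|\tau|)^h\,e^{V/2-\tau}. \tag{17}$$

## 5. Proof of Theorem 2

If $q\sqrt L\to\infty$, then $\theta_k(q\sqrt{L/2})\to1$ and Theorem 1(b) applies. So assume $q=O(L^{-1/2})$ and $\Lambda\to\infty$. Put
$$s=q\sqrt{L/2}\sim\Lambda/\alpha,\qquad \theta=\theta_k(s)\asymp(\Lambda/\alpha)^{k-1}.$$
Fix $y$ and let $b=a_k+\sigma_k(y+\ln\theta)$. It suffices to check the hypotheses of Lemma 7 with $\nu=e^{-y}$.

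We have $|\ln\theta|=O(\ln L)$ and $(a_k-\mu)/\sqrt v=\sqrt{2kL}\,(1+O(\ln L/L))$. So Lemma 6(i) gives
$$\lambda(b)\sim e^{-y}/\theta . \tag{18}$$
By Lemma 6(ii), the expected number of $U$ with $|X_U-b|\le k$ is at most $n^{-1/2+o(1)}$. This gives (P4).

**The level.** Let $\tau$ be the value of $T_U$ corresponding to $X_U=b$. The variable $T_U^*$ is normal with mean $-k\alpha^2$ and variance $k\alpha^2+V_k$. Moreover,
$$\frac{(x+k\alpha^2)^2}{2(k\alpha^2+V_k)}=\frac{k\alpha^2}2+x-\frac{V_k}2+\frac{(x-V_k)^2}{2(k\alpha^2+V_k)} .$$
For $x=O(\Lambda)$ the last term is $O(1)$, so $n^k\,\mathbb P(T_U^*\ge x)\asymp\alpha^{k-1}e^{V_k/2-x}$. Comparing with (18),
$$\tau=V_k/2+(k-1)\ln\Lambda+O(1). \tag{19}$$

Let $D=\sqrt\Lambda$, and define
$$E_U^\pm=\big\{T_U\ge\tau,\ \text{ and }\ T_S\le V_{|S|}/2\pm D\ \text{ for all nonempty }S\subsetneq U\big\}.$$
We apply Lemma 7 with $E_U=E_U^-$.

**Claim.** For both signs, $\mathbb P(E_U^\pm)\sim\theta\,\mathbb P(X_U\ge b)$.

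*Proof.* Work with $T^*$. Let $\bar g$ be the mean of the $g_i$, $i\in U$. For $S\subseteq U$ of size $\ell$,
$$T_S^*=\alpha\sum_{i\in S}(g_i-\bar g)+\frac\ell k\,(T_U^*-Q_U)+Q_S . \tag{20}$$
The vector $(g_i-\bar g)_{i\in U}$ is standard Gaussian in the hyperplane $\sum x_i=0$. It is independent of the family consisting of $T_U^*$ and all the $Q_S$.

Condition on $T_U^*\ge\tau$. The overshoot $T_U^*-\tau$ has a uniformly exponential tail. Given $T_U^*$, the variable $Q_S$ is normal with mean $V_\ell(T_U^*+k\alpha^2)/(k\alpha^2+V_k)$ and variance at most $V_\ell$. Hence, by (19),
$$T_U^*/\Lambda\to k(k-1)/2,\qquad Q_S/\Lambda\to\ell(\ell-1),$$
with convergence of all moments.

Substitute these into (20). The constraint $T_S^*\le V_\ell/2\pm D$ becomes
$$\sum_{i\in S}(g_i-\bar g)\le(1+\varepsilon_S)\,s\,\frac{\ell(k-\ell)}2 .$$
Here the $\varepsilon_S$ are independent of $(g_i-\bar g)$, and all moments of $\varepsilon=\max_S|\varepsilon_S|$ tend to $0$. So the conditional probability of $E_U^\pm$ lies between $\mathbb E\,\theta_k((1-\varepsilon)_+s)$ and $\mathbb E\,\theta_k((1+\varepsilon)s)$.

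The Gaussian density is radially decreasing, so $\theta_k(s)/s^{k-1}$ is nonincreasing in $s$. The conditional probability therefore lies between $\theta\,\mathbb E(1-\varepsilon)_+^{k-1}$ and $\theta\,\mathbb E(1+\varepsilon)^{k-1}$. Both are asymptotic to $\theta$. ∎

The Claim and (18) give (P1).

**(P2).** By (15), whp $T_i\le D$ for every vertex $i$. Apply (16)–(17) with $K=D$ and threshold $V_\ell/2+D$. Since $\Lambda^{O(1)}e^{-D}\to0$, whp every set $S$ of size $\ell<k$ has $T_S\le V_\ell/2+D$.

So whp every $U$ with $X_U\ge b$ satisfies $E_U^+$. By the Claim, the expected number of $U$ satisfying $E_U^+$ but not $E_U^-$ is $o(1)$.

**(P3).** Conditionally on $E_U^-$, it is still true whp that $T_i\le D$ for all $i\notin U$. Indeed, $G-U$ is independent of $E_U^-$, and the edges to $U$ change each such $T_i$ by $o(1)$.

Let $U'\cap U=S$, with $1\le|S|=\ell<k$. If $E_U^-$ holds and $T_{U'}\ge\tau$, then by (19)
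$$T_{U'}-T_S\ge(V_k-V_\ell)/2+D .$$
In the Gaussian model,
$$T_{U'}^*-T_S^*=\sum_{i\in U'\setminus U}T_i^*+(Q_{U'}-Q_S).$$
The terms on the right involve only the $g_A$ with $A\not\subseteq U$, so they are independent of $E_U^-$. Also $\operatorname{Var}(Q_{U'}-Q_S)=V_k-V_\ell$. By (16), (17) and Lemma 8,
$$\mathbb P\Big(T_{U'}\ge\tau,\ \max_{i\in U'\setminus U}T_i\le D\ \Big|\ E_U^-\Big)\le n^{-(k-\ell)}\Lambda^{O(1)}e^{-D}.$$
There are $O(n^{k-\ell})$ such sets $U'$. This proves (P3), and hence Theorem 2. ∎

## 6. Proof of Theorem 3

We first recall the argument of [2] for the degrees $X_i$. Any fixed number of degrees can be coupled to within $O(1)=o(\sigma_1)$ of independent $\mathrm{Bin}(n-1,p)$ variables. By (4) and the method of factorial moments,
$$\text{the largest values of }(X_i-a_1)/\sigma_1\text{ converge jointly to }\zeta_1,\zeta_2,\dots \tag{21}$$

### The case $q\ge L^{-3}$

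Here $a_1=np+\alpha\sqrt{npq}+o(\sigma_1)$. So $X_U$, normalised as in the theorem, equals $(1+o(1))T_U+o(1)$. Also $\alpha\sqrt r\to\sqrt{2c}$ and $\alpha r\to0$.

Fix $K$, and let $R_K=\{i:T_i\ge-K\}$. For a fixed $h$-set $R$, consider the measure
$$B\mapsto\binom nh\,\mathbb P\big(R\subseteq R_K,\ (T_S)_{S\subseteq R}\in B\big).$$
By Lemma 8 and (15), it converges weakly. The limit is obtained by giving $(x_1,\dots,x_h)\in[-K,\infty)^h$ the measure $\frac1{h!}\prod e^{-x_i}dx_i$, taking independent standard normals $g_{ij}$, and setting
$$T_S=\sum_{i\in S}x_i+\sqrt{2c}\sum_{\{i,j\}\subseteq S}g_{ij}.$$

The event $R_K\subseteq R$ lies between two events that bound the maximum degree of $G-R$, with thresholds differing by $h$. Both are independent of $(T_S)_{S\subseteq R}$. By (21), both have probability tending to $\exp(-e^K)$. It follows that the array $(T_U)_{U\subseteq R_K}$ converges in distribution to the array (3) restricted to $\{i:\zeta_i\ge-K\}$.

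It remains to remove the restriction. Fix $\tau$ and $K_0\ge0$. Suppose that
$$T_U^*\ge\tau,\qquad \max_{i\in U}T_i^*\le K_0,\qquad \min_{i\in U}T_i^*<-K .$$
Then $Q_U\ge\tau+K-kK_0$. Since $V_k=O(1)$, (16) shows that the expected number of such $U$ tends to $0$ as $K\to\infty$, uniformly in $n$. Lemma 8 transfers this bound to $T$.

The bounds (16)–(17) also hold for expected numbers of tuples in the array (3), since the Poisson process has factorial moment densities $\prod e^{-x_i}$. In particular, almost surely only finitely many of the numbers (3) exceed $\tau$.

Finally, $\max_iT_i$ is tight. Let $n\to\infty$, then $K\to\infty$, then $K_0\to\infty$. The number of $U$ with $T_U\ge\tau$ converges in distribution to the corresponding count for (3), as required.

### The case $q\le L^{-3}$

Here $c=0$. For $i\notin U$, let $J_i$ be the number of non-neighbours of $i$ in $U$. Put $F_U=\sum_{i\notin U}(J_i-1)_+$. Since $\mathbf 1_{J=0}=1-J+(J-1)_+$,
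$$X_U=n-\sum_{i\in U}(n-X_i)+F_U+O(1). \tag{22}$$
The summands of $F_U$ are independent, bounded, and nonzero with probability $O(q^2)$.

- If $q\ge n^{-3/4}$, Bernstein's inequality and a union bound give $\max_U|F_U-\mathbb EF_U|=O(q\sqrt{nL}+L)=o(\sigma_1)$ whp.
- If $q\le n^{-3/4}$, then $\mathbb EF_U=o(1)$. A union bound shows that whp every $F_U$ has at most $2k$ nonzero summands, so $\max_UF_U=O(1)$.

Subtracting expectations in (22), whp
$$X_U=np^k+\sum_{i\in U}(X_i-np)+o(\sigma_1)\quad\text{uniformly in }U .$$
Also $(1-p^{k-1})(a_1-np)=O(qL\sigma_1)=o(\sigma_1)$. The convergence now follows from (21).

### The limit is not Gumbel

Let $M$ be the maximum of (3). Applying (17) with $K=\tau=x$ gives, for large $x$,
$$\mathbb P(M>x)\le\mathbb P(\zeta_1>x)+O(x^ke^{-x})=O(x^ke^{-x}).$$
With probability $e^{-1}/k!$, exactly $k$ of the $\zeta_i$ are positive. Their sum is then a sum of $k$ independent standard exponentials. By symmetry of the $g_{ij}$,
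$$\mathbb P(M>x)\ge\tfrac12\,\mathbb P(\zeta_1+\dots+\zeta_k>x)=\Omega(x^{k-1}e^{-x}).$$
A law of Gumbel type has tail asymptotic to $Ce^{-x/\beta}$ for some $C,\beta>0$. For $k\ge2$, no such tail satisfies both bounds. ∎

## 7. Proofs of the corollaries

**Corollary 4.** The conditions for a Gumbel limit are sufficient by Theorem 2. If they fail, then along a subsequence one of the following holds.

1. *$np^k\le n^{-\delta}$ for a constant $\delta>0$.* By the first moment method, $\Delta_k\le k/\delta$ whp.

2. *$n^{-o(1)}\le np^k=O(L)$.* By Theorem 1(b), $\Delta_k-a_k$ is tight.

3. *$nq\gg L$ and $qL\to c<\infty$.* Theorem 3 and the convergence of types theorem exclude a Gumbel limit.

4. *$nq=O(L)$.* By (22), whp $n-\Delta_k$ is, up to $O(1)$, the sum of the $k$ smallest degrees in the complement of $G$. We check that these are tight about a deterministic sequence.

   The number of complement degrees at most $x$ has mean $\psi(x)=n\,\mathbb P(\mathrm{Bin}(n-1,q)\le x)$. Its second factorial moment is at most $n^2\,\mathbb P(\mathrm{Bin}(n-2,q)\le x)^2\le p^{-2}\psi(x)^2$. So its variance is at most $\psi(x)+o(\psi(x)^2)$.

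   If $nq\le L/2$, then $\psi(0)\to\infty$, and whp the $k$ smallest degrees are $0$. Otherwise let $x_0$ be the least integer with $\psi(x_0)\ge1$. Lemma 6(i) gives $x_0\le(1-\Omega(1))nq$. Hence $\psi(x+1)\ge(1+\Omega(1))\psi(x)$ for $x\le x_0+O(1)$. Markov's and Chebyshev's inequalities give tightness about $x_0$.

In cases 1, 2 and 4, $\Delta_k$ has an atom of mass bounded below, so it has no continuous limit. This proves the first assertion. The second follows from the first and Theorem 2, because $\theta_k(s)\to1$ if and only if $s\to\infty$. ∎

**Corollary 5.** Suppose first that $1-2\varrho=O(L^{-1/2})$. Take $k=2$ and $p=\varrho/(1-\varrho)$, so that $q\sim2(1-2\varrho)$. Intersecting pairs in the field $(T^*_{\{i,j\}})$ have correlation $1/(2+r)=\varrho$. So this field, once standardised, has the law of $(G_{ij})$.

Run Section 5 directly for $T^*$, at the level corresponding to $u_n+(y+\ln\theta)/(2\sqrt L)$. The normal tail estimate gives (18). In Lemma 7, the role of $G-U$ is played by the $g_A$ with $A\cap U=\emptyset$. These determine the scores of all pairs disjoint from $U$, so (P4) is not needed. The result follows, since $\theta\sim2\Phi((1-2\varrho)\sqrt L)-1$.

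Now suppose that $(1-2\varrho)\sqrt L\to\infty$. By Slepian's inequality [8], $\mathbb P(\max G_{ij}\le x)$ is nondecreasing in $\varrho$. Compare with $\varrho=0$ and with $(1-2\varrho)\sqrt L=C$, and let $C\to\infty$. ∎
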